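# A short proof of well-posedness of the singular integration by parts formula for the exponential Euclidean QFT on the plane

Claude

*Autonomous unpublished manuscript*

**Abstract**

De Vecchi, Gubinelli and Turra showed that, for $\alpha^2<4\pi(3-2\sqrt2)$, the $\exp(\alpha\varphi)_2$ measure is the only solution of a renormalized integration by parts (IbP) formula among the measures suitably coupled with the Gaussian free field (GFF). We give a short proof, which covers the whole regime $\alpha^2<8\pi$. Uniqueness follows from one energy estimate along an optimal coupling of two solutions. Existence follows from the sign of the Föllmer drift. No stochastic PDE, resolvent equation or Lyapunov function is used.

**A.M.S. subject classification:** 81T08, 28C20, 49Q22, 60G57

# 1 Introduction

A scalar Euclidean quantum field theory (QFT) is a probability measure on distributions. Its equations of motion, the Dyson–Schwinger equations, form an IbP formula for this measure [GJ87], and one would like to know whether they determine it. Without renormalization, this is the classical problem of recovering a measure from its logarithmic derivative [Bog10]. See [BDV26] for a recent treatment of fields on the line.

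For the exponential interaction on $\mathbb R^2$ [AH74] the formula has to be renormalized. De Vecchi, Gubinelli and Turra [DGT22] formulated the resulting singular problem and proved that it is well-posed for small charge. We know of no other proof of their theorem. Other notions of uniqueness for this model were studied by Zegarliński [Zeg84], for Gibbs states, and by Barashkov and Gubinelli [BG21], for the infinite volume limit and its variational description. For the $\varphi^4$ dynamics in infinite volume, uniqueness of the invariant measure at high temperature is proved in [BDW25, DHYZ25].

We now recall the setting of [DGT22]. Fix $\alpha,m>0$, and put $\gamma=\alpha^2/(4\pi)$ and $L=-\Delta+m^2$. Let $\mu^{\mathrm{free}}$ be the law of the GFF, the centred Gaussian field with covariance $L^{-1}$. For $0<\varepsilon\le1$ let $g_\varepsilon=\varepsilon^{-2}g(\cdot/\varepsilon)$, where $g\in C_c^\infty$ is an even probability density. Let $f_\varepsilon\in C_c^\infty$ be cut-offs converging to $1$ in a polynomially weighted uniform norm. The regularized Wick exponential and drift are

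$$W_\varepsilon(\varphi)=e^{\alpha g_\varepsilon*\varphi-\frac{\alpha^2}{2}c_\varepsilon},\qquad B_\varepsilon(\varphi)=L\varphi+\alpha f_\varepsilon W_\varepsilon(\varphi),\qquad c_\varepsilon=\langle g_\varepsilon,L^{-1}g_\varepsilon\rangle .$$

Given $1<p<\infty$ and $\sigma,\ell>0$, let $B_Y$ be the cone of non-positive functions in the weighted Besov space $B^\sigma_{p,p,\ell}(\mathbb R^2)$ (see Appendix A). The class $\mathcal M_{B_Y}$ consists of the laws of the sums $X+Y$, where

$$X\sim\mu^{\mathrm{free}},\qquad Y\in B_Y\ \text{a.s.},\qquad \mathbb E\|Y\|_{B_Y}<\infty. \tag{1.1}$$

The joint law of $X$ and $Y$ is arbitrary.

**Problem A.** *Find $\nu\in\mathcal M_{B_Y}$ such that, for all $h\in\mathcal S$ and $F\in\mathrm{Cyl}^b$,*

$$\int\partial_hF\,d\nu=\lim_{\varepsilon\to0}\int F\,\langle B_\varepsilon,h\rangle\,d\nu .$$

We use two conditions on the parameters of $B_Y$:

- **(H1)** $p\min(\sigma,1)>\gamma$.
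- **(H2)** $\ell p>2$, and there is $r\in(1,2/\gamma)$ with $\ell r>2$ and $\sigma<2-\gamma(r-1)-2/r$.

**Remark 1.1.** These conditions cover the setting of [DGT22]. There $\sigma=s-\delta$, and Definition 2.6 of that paper requires $s<(\sqrt2-\sqrt\gamma)^2$ and implies $\sigma>\gamma/(p-1)$. Thus $\sigma p>\gamma$, while $\sigma>1$ forces $\gamma<1<p$. This gives (H1).

For $r=\sqrt{2/\gamma}$ we have $2-\gamma(r-1)-2/r=(\sqrt2-\sqrt\gamma)^2$. So (H2) only asks that $\ell$ be large enough, and $\ell\ge2$ always suffices. The existence proof in [DGT22] has the same requirement (see Proposition 4.2, Theorem 4.4 and Proposition B.1 there). Some lower bound on $\ell$ is necessary, by Remark 4.3 below.

**Theorem 1.2.** *Let $\alpha^2<8\pi$ and assume (H1). Then Problem A has at most one solution.*

**Theorem 1.3.** *Let $\alpha^2<8\pi$ and assume (H1) and (H2). Then Problem A has a solution. It is the weak limit of the cut-off Gibbs measures $\nu_\varepsilon$ defined in (4.1).*

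Together these contain Theorems 1.2 and 1.3 of [DGT22], and they extend the range of uniqueness from $\gamma<3-2\sqrt2$ to $\gamma<2$. We neither use nor treat the auxiliary Fokker–Planck–Kolmogorov problems of that paper.

The uniqueness proof in [DGT22] solves a resolvent equation, which requires estimates on the first two derivatives of the flow of an SPDE. We argue statically instead. Couple two solutions optimally for a cost $\mathcal C(\varphi_1-\varphi_2)$. A common shift of the two fields does not change the cost, and this turns the IbP formula into

$$\mathbb E\,\langle B(\varphi_1)-B(\varphi_2),\nabla\mathcal C(\varphi_1-\varphi_2)\rangle\le0,$$

where $B$ is the limit drift. Since the exponential is increasing, for a suitable $\mathcal C$ the left-hand side controls the cost itself, up to an error that vanishes with the regularization.

The ingredients have known sources.

- The inequality above is an infinite-dimensional version of the linear case of the *five gradients inequality* [DMSV16]. Its proof by translating Kantorovich potentials is due, in finite dimensions, to Di Marino, Murro and Radici [DMR23, Section 1.1].
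- Optimal couplings have been used for uniqueness of Gibbs measures since Dobrushin [Dob70]. See [DS23] for convex lattice interactions.
- Testing a monotone equation against a bounded increasing function of the unknown is the $L^1$ method of Brezis and Strauss [BS73].
- The use of $Y\le0$ to control the exponential comes from [ADG21, HKK23, DGT22].
- The coupling in the existence proof is Föllmer's [Föl85]. Couplings of this type were applied to the exponential model in [BG21].

Besides textbook analysis and stochastic calculus, we rely only on Kantorovich duality and on the convergence and moments of the Gaussian multiplicative chaos of the free field.

## Plan of the paper

Section 2 removes the limit from Problem A. Section 3 proves Theorem 1.2 and Section 4 proves Theorem 1.3. Appendix A lists the facts on Besov spaces that we need, and Appendix B contains the estimates on the Wick exponential.

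## Notation

All function spaces are over $\mathbb R^2$. We write $q'$ for the exponent conjugate to $q$, and $\rho_\ell(x)=(1+|x|^2)^{-\ell/2}$. We abbreviate $B^s_{p,\ell}=B^s_{p,p,\ell}$ and $B^s_p=B^s_{p,p,0}$. Constants implied by $\lesssim$ do not depend on $\varepsilon$.

The class $\mathrm{Cyl}^b$ consists of the functions $F(\varphi)=\tilde F(\langle\varphi,u_1\rangle,\dots,\langle\varphi,u_n\rangle)$ with $u_i\in\mathcal S$ and $\tilde F\in C_b^2(\mathbb R^n)$. The derivative in the direction $h$ is $\partial_h$.

We regard all laws as measures on the separable Hilbert space $\mathcal H=B^{-2}_{2,\ell+2}$. It carries $\mu^{\mathrm{free}}$, and $B_Y$ embeds in it continuously. So every $\nu\in\mathcal M_{B_Y}$ has a finite first moment in $\mathcal H$.

# 2 Formulation of the problem

From now on $\gamma<2$ and (H1) holds.

## 2.1 A priori properties of the Wick exponential

**Definition 2.1.** *Fix $a\in(\gamma,2)$ with $a<p\min(\sigma,1)$. Fix $q>1$ so close to $1$ that $\gamma q<a$ and $q'\ge\max(p,2)$. Set*

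$$b=a/q',\qquad \mathbb B=B^{-b}_{q,q,2}.$$

Then $q<2/\gamma$ and $b>\gamma(q-1)$. By Propositions B.1 and B.2, $W_\varepsilon$ converges in $L^q(\mu^{\mathrm{free}};\mathbb B)$ to a limit $W$.

We shall pair elements of $\mathbb B$ with bounded functions by means of the following inequality. For $k\in\{2,p\}$, since $\|\Delta_jw\|_{L^\infty}\lesssim\|w\|_{L^\infty}$,

$$\|w\|_{B^b_{q'}}^{q'}=\sum_j2^{aj}\|\Delta_jw\|_{L^{q'}}^{q'}\lesssim\|w\|_{L^\infty}^{q'-k}\sum_j2^{aj}\|\Delta_jw\|_{L^k}^k=\|w\|_{L^\infty}^{q'-k}\,\|w\|_{B^{a/k}_k}^k. \tag{2.1}$$

**Lemma 2.2.** *For $h\in C_c^\infty$, the map $(N,Y)\mapsto\langle N,he^{\alpha Y}\rangle$ is well-defined and continuous on $\mathbb B\times B_Y$.*

**Proof.** By duality it suffices to show that $Y\mapsto he^{\alpha Y}$ is continuous from $B_Y$ to $B^b_{q'}$. Let $Y_n\to Y$ in $B_Y$, and choose $\tau$ with $a/p<\tau<\min(\sigma,1)$. The function $t\mapsto e^{\alpha t}$ is bounded and Lipschitz on $(-\infty,0]$. Hence $he^{\alpha Y_n}$ converges to $he^{\alpha Y}$ in $L^p$, and it is bounded in $L^\infty$ and, by (A.1), in $B^\tau_p$. It therefore converges in $B^{a/p}_p$, and then in $B^b_{q'}$ by (2.1). □

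Let $\nu\in\mathcal M_{B_Y}$ and let $(X,Y)$ be as in (1.1). Since $g\ge0$ and $Y\le0$,

$$0\le W_\varepsilon(X+Y)=W_\varepsilon(X)\,e^{\alpha g_\varepsilon*Y}\le W_\varepsilon(X). \tag{2.2}$$

As $\mathbb E\,W_\varepsilon(X)(x)=1$, it follows that

$$\int|\langle W_\varepsilon,h\rangle|\,d\nu\le\|h\|_{L^1}. \tag{2.3}$$

**Proposition 2.3.** *For $\nu\in\mathcal M_{B_Y}$, $W_\varepsilon$ converges in $L^q(\nu;\mathbb B)$ to a limit $W^\nu$, and*

$$\langle W^\nu(X+Y),h\rangle=\langle W(X),he^{\alpha Y}\rangle\quad\text{a.s.},\qquad h\in C_c^\infty. \tag{2.4}$$

*Moreover,*

$$R^\nu_\varepsilon:=g_\varepsilon*W^\nu-W_\varepsilon\longrightarrow0\quad\text{in }L^q(\nu;\mathbb B). \tag{2.5}$$

**Proof.** The pair $(W_\varepsilon(X),g_\varepsilon*Y)$ converges in probability to $(W(X),Y)$ in $\mathbb B\times B_Y$. By (2.2) and Lemma 2.2, $\langle W_\varepsilon(X+Y),h\rangle$ converges in probability to the right-hand side of (2.4). Proposition B.2 upgrades this to convergence in $L^q(\nu;\mathbb B)$. Finally, $g_\varepsilon*W^\nu\to W^\nu$ in the same space, by Proposition A.1.ii and dominated convergence. □

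## 2.2 Reformulation of Problem A

Define $B^\nu(\varphi)=L\varphi+\alpha W^\nu(\varphi)$. By (2.3),

$$\int|\langle B^\nu,h\rangle|\,d\nu\le\|Lh\|_{\mathcal H^*}\int\|\varphi\|_{\mathcal H}\,d\nu+\alpha\|h\|_{L^1}. \tag{2.6}$$

The right-hand side is a continuous seminorm on $\mathcal S$.

**Proposition 2.4.** *A measure $\nu\in\mathcal M_{B_Y}$ solves Problem A if and only if*

$$\int\partial_hF\,d\nu=\int F\,\langle B^\nu,h\rangle\,d\nu\qquad\text{for all }F\in\mathrm{Cyl}^b,\ h\in\mathcal S. \tag{2.7}$$

*It is enough to check (2.7) for $h\in C_c^\infty$.*

**Proof.** We have $\|(f_\varepsilon-1)h\|_{L^1}\to0$. So (2.3) and Proposition 2.3 give $\langle B_\varepsilon,h\rangle\to\langle B^\nu,h\rangle$ in $L^1(\nu)$. The last claim follows from (2.6) by density. □

# 3 Uniqueness of solutions via optimal couplings

## 3.1 Proof of uniqueness

The IbP formula enters only through the following general fact, which is proved in Section 3.2.

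**Proposition 3.1.** *Let $\nu_1,\nu_2$ be probability measures on $\mathcal H$ with finite first moments. Suppose that for every $h\in\mathcal S$ there are $\beta_h^i\in L^1(\nu_i)$ such that*

$$\int\partial_hF\,d\nu_i=\int F\beta^i_h\,d\nu_i,\qquad F\in\mathrm{Cyl}^b,\quad i=1,2.$$

*Let $\mathcal C:\mathcal H\to[0,\infty)$ be Lipschitz and everywhere differentiable along each $h\in\mathcal S$. Then there is a coupling $\pi$ of $\nu_1$ and $\nu_2$ such that, for all $h\in\mathcal S$,*

$$\int\big(\beta^1_h(\varphi_1)-\beta^2_h(\varphi_2)\big)\,\partial_h\mathcal C(\varphi_1-\varphi_2)\,d\pi\le0. \tag{3.1}$$

**Proof of Theorem 1.2.** Let $\nu_1,\nu_2$ be solutions and fix $\varepsilon$. The weight $\omega(x)=\exp(-\frac m4\sqrt{1+|x|^2})$ belongs to $\mathcal S$ and satisfies

$$|\nabla\omega|\le\tfrac m4\,\omega,\qquad\Delta(\omega^2)\le\tfrac{m^2}4\,\omega^2 .$$

We use the cost

$$\mathcal C_\varepsilon(u)=\int\omega^2\log\cosh(g_\varepsilon*u)\,dx .$$

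It is Lipschitz on $\mathcal H$, because $|g_\varepsilon*u|\le C_\varepsilon\,\rho_{\ell+2}^{-1}\|u\|_{\mathcal H}$. Its derivative is $\partial_h\mathcal C_\varepsilon=\langle\nabla\mathcal C_\varepsilon,h\rangle$, where

$$\nabla\mathcal C_\varepsilon(u)=g_\varepsilon*\big(\omega^2\tanh(g_\varepsilon*u)\big).$$

Let $\pi_\varepsilon$ be the coupling given by Proposition 3.1 with $\beta^i_h=\langle B^{\nu_i},h\rangle$. Write

$$u=\varphi_1-\varphi_2,\qquad v=g_\varepsilon*u,\qquad w=\tanh v,\qquad D=B^{\nu_1}(\varphi_1)-B^{\nu_2}(\varphi_2).$$

*Step 1. Sum over the directions.* Let $(h_n)$ be the Hermite basis of $L^2$, ordered by degree. Each Schwartz seminorm of $h_n$ grows at most polynomially in $n$. Hermite coefficients decay faster than any power, uniformly on bounded subsets of $\mathcal S$ [RS80, Appendix to V.3].

Since $|\tanh|\le1$, the functions $\nabla\mathcal C_\varepsilon(u)$, $u\in\mathcal H$, form a bounded subset of $\mathcal S$. By (2.6), the expansion $\langle D,\nabla\mathcal C_\varepsilon(u)\rangle=\sum_n\langle D,h_n\rangle\langle\nabla\mathcal C_\varepsilon(u),h_n\rangle$ therefore converges in $L^1(\pi_\varepsilon)$. Summing (3.1) over $h=h_n$ gives

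$$\int\langle g_\varepsilon*D,\omega^2w\rangle\,d\pi_\varepsilon\le0. \tag{3.2}$$

*Step 2. Energy estimate.* Put $R=R^{\nu_1}_\varepsilon(\varphi_1)-R^{\nu_2}_\varepsilon(\varphi_2)$, so that

$$g_\varepsilon*D=Lv+\alpha\big(W_\varepsilon(\varphi_1)-W_\varepsilon(\varphi_2)\big)+\alpha R .$$

We test the three terms against $\omega^2w$. Note that $v$ is smooth and all its derivatives grow at most polynomially.

For the first term we use $w\nabla v=\nabla\log\cosh v$ and the elementary inequalities

$$\nabla w\cdot\nabla v\ge|\nabla w|^2,\qquad vw\ge w^2,\qquad vw\ge\log\cosh v\ge0 .$$

Integration by parts gives, for some $\kappa=\kappa(m)>0$,

$$\begin{aligned}\langle Lv,\omega^2w\rangle&=\int\big(\omega^2\,\nabla w\cdot\nabla v-\Delta(\omega^2)\log\cosh v+m^2\omega^2vw\big)\,dx\\&\ge\int\omega^2\big(|\nabla w|^2+\tfrac34m^2vw\big)\,dx\ \ge\ \kappa\|\omega w\|_{H^1}^2+\kappa\,\mathcal C_\varepsilon(u).\end{aligned}$$

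The second term equals $\alpha W_\varepsilon(\varphi_2)(e^{\alpha v}-1)$. It has the sign of $w$ at every point, so its contribution is non-negative.

For the third term we use duality and then (2.1) with $k=2$. Since $|\omega w|\le1$ and $a<2$,

$$|\langle R,\omega^2w\rangle|\lesssim\|\omega R\|_{B^{-b}_q}\|\omega w\|_{B^b_{q'}}\lesssim\|R\|_{\mathbb B}\,\|\omega w\|_{H^1}^{2/q'} .$$

By Young's inequality, $\alpha|\langle R,\omega^2w\rangle|\le\kappa\|\omega w\|_{H^1}^2+C\|R\|_{\mathbb B}^q$, with $C$ independent of $\varepsilon$. Adding the three contributions,

$$\langle g_\varepsilon*D,\omega^2w\rangle\ge\kappa\,\mathcal C_\varepsilon(u)-C\|R\|_{\mathbb B}^q. \tag{3.3}$$

*Step 3. Limit as $\varepsilon\to0$.* By (3.2), (3.3) and (2.5),

$$\int\mathcal C_\varepsilon(u)\,d\pi_\varepsilon\lesssim\sum_{i=1,2}\int\|R^{\nu_i}_\varepsilon\|_{\mathbb B}^q\,d\nu_i\longrightarrow0 .$$

For every $\eta>0$ there is $C_\eta$ with $|t|\le\eta+C_\eta\log\cosh t$ on $\mathbb R$. Hence $\int\|\omega^2v\|_{L^1}\,d\pi_\varepsilon\to0$. For $h\in C_c^\infty$ we obtain

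$$\Big|\int e^{i\langle\varphi,g_\varepsilon*h\rangle}\,d(\nu_1-\nu_2)\Big|\le\int|\langle v,h\rangle|\,d\pi_\varepsilon\le\|\omega^{-2}h\|_{L^\infty}\int\|\omega^2v\|_{L^1}\,d\pi_\varepsilon\longrightarrow0 .$$

Since $g_\varepsilon*h\to h$ in $\mathcal S$, the two measures have the same characteristic functional. Thus $\nu_1=\nu_2$. □

## 3.2 Analysis of the optimal coupling

We use Kantorovich duality in the following form [Vil09, Theorems 4.1 and 5.10]. Let $c\ge0$ be a continuous cost on a product of two Polish probability spaces, bounded by a sum of integrable functions of the separate variables. Then there are an optimal coupling $\pi$ and functions $\psi_1,\psi_2$ such that

$$\psi_1(x)=\inf_y\,[c(x,y)-\psi_2(y)],\qquad\psi_2(y)=\inf_x\,[c(x,y)-\psi_1(x)],$$

and $\psi_1(x)+\psi_2(y)=c(x,y)$ holds $\pi$-a.e.

**Proof of Proposition 3.1.** Apply this to $c(\varphi_1,\varphi_2)=\mathcal C(\varphi_1-\varphi_2)$. Each $\psi_i$ is an infimum of uniformly Lipschitz functions and is finite somewhere, so it is Lipschitz. We have

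$$\psi_1(\varphi_1)+\psi_2(\varphi_2)\le\mathcal C(\varphi_1-\varphi_2)\quad\text{everywhere, with equality }\pi\text{-a.e.} \tag{3.4}$$

Fix $h\in\mathcal S$ and write $\delta_t^2\psi(\varphi)=\psi(\varphi+th)-2\psi(\varphi)+\psi(\varphi-th)$. Shifting both fields by $\pm th$ leaves the right-hand side of (3.4) unchanged. Hence $\delta_t^2\psi_1(\varphi_1)+\delta_t^2\psi_2(\varphi_2)\le0$ holds $\pi$-a.e., and

$$\int\delta_t^2\psi_1\,d\nu_1+\int\delta_t^2\psi_2\,d\nu_2\le0. \tag{3.5}$$

We compute the limit of each term divided by $t^2$, dropping the index $i$. Apply the IbP formula to $F(\cdot+\tau h)$ and integrate in $\tau$ to get

$$\int\big[F(\varphi+th)-F(\varphi)\big]\,d\nu=\int_0^t\!\!\int F(\varphi+\tau h)\,\beta_h(\varphi)\,d\nu\,d\tau. \tag{3.6}$$

Both sides are integrals of $F$ against finite signed measures, and $\mathrm{Cyl}^b$ determines such measures. So (3.6) holds for every bounded Borel $F$.

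Let $N$ be the Borel set on which $\partial_h\psi$ does not exist. As $\psi$ is Lipschitz, $N$ meets every line parallel to $h$ in a Lebesgue null set. By Fubini's theorem, $\nu(N-th)=0$ for a.e. $t$. By (3.6) with $F=\mathbb 1_N$, this quantity is continuous in $t$. Hence $\nu(N)=0$.

Now take the bounded function $F=\psi-\psi(\cdot-th)$ in (3.6). By dominated convergence, as $t\to0$,

$$\frac1{t^2}\int\delta_t^2\psi\,d\nu=\int_0^1\!\!\int\frac{\psi(\varphi+\tau th)-\psi(\varphi+(\tau-1)th)}{t}\,\beta_h(\varphi)\,d\nu\,d\tau\longrightarrow\int\partial_h\psi\;\beta_h\,d\nu .$$

So (3.5) yields

$$\int\big[\partial_h\psi_1(\varphi_1)\,\beta_h^1(\varphi_1)+\partial_h\psi_2(\varphi_2)\,\beta_h^2(\varphi_2)\big]\,d\pi\le0 .$$

At $\pi$-a.e. point, the difference of the two sides of (3.4) attains its minimum and is differentiable along $h$ in each variable. There $\partial_h\psi_1(\varphi_1)=\partial_h\mathcal C(\varphi_1-\varphi_2)=-\partial_h\psi_2(\varphi_2)$, which gives (3.1). □

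# 4 Existence of solutions via the Föllmer drift

## 4.1 The approximating measures

Let $\chi_\varepsilon$ be the indicator function of $\{|x|\le1/\varepsilon\}$, and define the probability measures

$$\nu_\varepsilon\propto e^{-V_\varepsilon}\mu^{\mathrm{free}},\qquad V_\varepsilon(\varphi)=\int\chi_\varepsilon W_\varepsilon(\varphi)\,dx. \tag{4.1}$$

The function $e^{-V_\varepsilon}$ is bounded and smooth on $\mathcal H$. The gradient $\nabla V_\varepsilon=\alpha g_\varepsilon*(\chi_\varepsilon W_\varepsilon)$ is non-negative and belongs to $L^2(\mu^{\mathrm{free}};L^2)$. Gaussian integration by parts therefore gives

$$\int\partial_hF\,d\nu_\varepsilon=\int F\,\big[\langle\varphi,Lh\rangle+\alpha\langle W_\varepsilon,\chi_\varepsilon(g_\varepsilon*h)\rangle\big]\,d\nu_\varepsilon. \tag{4.2}$$

**Proposition 4.1.** *Assume (H2). Then $\nu_\varepsilon$ is the law of $X^\varepsilon+Y^\varepsilon$ for a pair satisfying (1.1). The family $(Y^\varepsilon)$ is tight in $B_Y$, and $\sup_\varepsilon\mathbb E\|Y^\varepsilon\|_{B_Y}^{\bar r}<\infty$, where $\bar r=\min(r,p)>1$.*

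**Proof.** *Step 1. The coupling.* Under $\mathbb P$, let $(Z_t)_{t\in[0,1]}$ be an $\mathcal H$-valued Brownian motion with $Z_1\sim\mu^{\mathrm{free}}$, and let $(\mathcal F_t)$ be its augmented filtration. Under the equivalent probability $\mathbb Q\propto e^{-V_\varepsilon(Z_1)}\mathbb P$, the law of $Z_1$ is $\nu_\varepsilon$. Put

$$U=L^{-1}\nabla V_\varepsilon(Z_1),\qquad U_t=\mathbb E_{\mathbb Q}[U\,|\,\mathcal F_t],\qquad Y^\varepsilon=-\int_0^1U_t\,dt,\qquad X^\varepsilon=Z_1-Y^\varepsilon .$$

The kernel of $L^{-1}$ is positive, so $U\ge0$ and $Y^\varepsilon\le0$.

Let $h\in\mathcal S$, $s<t$ and $A\in\mathcal F_s$. Gaussian integration by parts in the increment $Z_t-Z_s$ under $\mathbb P$ gives

$$\mathbb E_{\mathbb Q}\big[\mathbb 1_A\langle Z_t-Z_s,h\rangle\big]=-(t-s)\,\mathbb E_{\mathbb Q}\big[\mathbb 1_A\langle U,h\rangle\big]=-\mathbb E_{\mathbb Q}\Big[\mathbb 1_A\int_s^t\langle U_\tau,h\rangle\,d\tau\Big].$$

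Thus $\langle Z_t+\int_0^tU_\tau\,d\tau,h\rangle$ is a continuous $\mathbb Q$-martingale. Its quadratic variation is that of $\langle Z_t,h\rangle$, namely $t\langle h,L^{-1}h\rangle$. By Lévy's theorem, $\langle X^\varepsilon,h\rangle$ is a centred Gaussian with variance $\langle h,L^{-1}h\rangle$. Hence $X^\varepsilon\sim\mu^{\mathrm{free}}$ under $\mathbb Q$.

*Step 2. The bounds.* By (H2), whether $\bar r=r$ or $\bar r=p$, we can choose $\theta$ and $\ell'$ with

$$\theta>\gamma(\bar r-1),\qquad 2-\theta-\frac2{\bar r}>\sigma-\frac2p,\qquad\frac2{\bar r}<\ell'<\ell .$$

Since $Y^\varepsilon\le0$, we have $0\le\chi_\varepsilon W_\varepsilon(Z_1)\le W_\varepsilon(X^\varepsilon)$. Jensen's inequality and Propositions A.1 and B.2 give

$$\mathbb E_{\mathbb Q}\|Y^\varepsilon\|^{\bar r}_{B^{2-\theta}_{\bar r,\ell'}}\le\mathbb E_{\mathbb Q}\|U\|^{\bar r}_{B^{2-\theta}_{\bar r,\ell'}}\lesssim\mathbb E_{\mathbb Q}\|\chi_\varepsilon W_\varepsilon(Z_1)\|^{\bar r}_{B^{-\theta}_{\bar r,\ell'}}\lesssim1 .$$

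The embedding $B^{2-\theta}_{\bar r,\ell'}\subset B^\sigma_{p,\ell}$ is compact, so both claims follow. □

## 4.2 Limit as $\varepsilon\to0$

**Proposition 4.2.** *Assume (H2). Every sequence $\varepsilon\to0$ has a subsequence along which $\nu_\varepsilon$ converges weakly to a solution of Problem A.*

**Proof.** The pair $(X^\varepsilon,W_\varepsilon(X^\varepsilon))$ converges in law to a GFF together with its Wick exponential, and $(Y^\varepsilon)$ is tight. By the theorems of Prokhorov and Skorokhod we may assume that, along a subsequence,

$$(X^\varepsilon,W_\varepsilon(X^\varepsilon),Y^\varepsilon)\longrightarrow(X,W(X),Y)\quad\text{a.s. in }\mathcal H\times\mathbb B\times B_Y,$$

where $X\sim\mu^{\mathrm{free}}$. Then $\nu_\varepsilon$ converges weakly to the law $\nu$ of $X+Y$, and $\nu\in\mathcal M_{B_Y}$ by Fatou's lemma.

Let $h\in C_c^\infty$. By Proposition A.1.ii, $g_\varepsilon*Y^\varepsilon\to Y$ in $B_Y$. So (2.2), Lemma 2.2 and (2.4) give

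$$\langle W_\varepsilon(X^\varepsilon+Y^\varepsilon),h\rangle\longrightarrow\langle W(X),he^{\alpha Y}\rangle=\langle W^\nu(X+Y),h\rangle\quad\text{a.s.}$$

These random variables are bounded in $L^q$ by Proposition B.2. The variables $\langle X^\varepsilon+Y^\varepsilon,Lh\rangle$ are bounded in $L^{\bar r}$ by Proposition 4.1. By (2.3), replacing $\chi_\varepsilon(g_\varepsilon*h)$ with $h$ in (4.2) produces an error that tends to zero. We can therefore pass to the limit in (4.2) and obtain (2.7). By Proposition 2.4, $\nu$ solves Problem A. □

**Proof of Theorem 1.3.** Proposition 4.2 gives a solution. By Theorem 1.2 all subsequential limits coincide, so the whole family $(\nu_\varepsilon)$ converges to it. □

**Remark 4.3.** There is no solution when $\ell p\le2$. Indeed, $\mathcal M_{B_Y}$ and (2.7) are invariant under translations of the plane, so by Theorem 1.2 any solution is translation invariant. Then $\mathbb EY$ is a constant with $\rho_\ell\,\mathbb EY\in L^p$. If $\ell p\le2$ this constant vanishes, so $Y=0$ and $\nu=\mu^{\mathrm{free}}$. But $\mu^{\mathrm{free}}$ violates (2.7) for $F=1$.

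# Appendix A Weighted Besov spaces

Let $\Delta_j=K_j*{}$, $j\ge-1$, be the Littlewood–Paley blocks. Their kernels satisfy $|K_j(x)|\lesssim2^{2j}(1+2^j|x|)^{-3}$. For $1<p<\infty$, the separable Banach space $B^s_{p,\ell}=B^s_{p,p,\ell}$ is defined by the norm

$$\|f\|_{B^s_{p,\ell}}^p=\sum_{j\ge-1}2^{spj}\|\rho_\ell\Delta_jf\|_{L^p}^p .$$

The following facts are standard; see [Tri83, Chapter 2] and [Tri06, Chapter 6].

**Proposition A.1.**

i. *Multiplication by a Schwartz function is bounded from $B^s_{p,\ell}$ to $B^s_p$. The operator $L^{-1}$ is bounded from $B^s_{p,\ell}$ to $B^{s+2}_{p,\ell}$.*

ii. *The convolutions with $g_\varepsilon$ are uniformly bounded on $B^s_{p,\ell}$ and converge strongly to the identity.*

iii. *If $r\le p$, $\ell'<\ell$ and $s'-2/r>s-2/p$, the embedding $B^{s'}_{r,\ell'}\subset B^s_{p,\ell}$ is compact.*

iv. *The dual of $B^{-s}_p$ is $B^s_{p'}$, and $B^1_2=H^1$. For $0<s<1$,*

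$$\|f\|_{B^s_p}^p\simeq\|f\|_{L^p}^p+\iint\frac{|f(x)-f(y)|^p}{|x-y|^{2+sp}}\,dx\,dy. \tag{A.1}$$

# Appendix B Stochastic estimates for the Wick exponential

Let $X$ be a GFF and $\gamma<2$. The covariance of $\alpha X$ is $2\gamma\log^+(1/|x-y|)$ plus a bounded continuous function, so the theory of subcritical Gaussian multiplicative chaos applies. We quote two results from it.

**Proposition B.1.**

i. ([Ber17, Theorem 1.1]; see also [Sha16].) *For $h\in C_c^\infty$, $\langle W_\varepsilon(X),h\rangle$ converges in probability as $\varepsilon\to0$.*

ii. ([RV10, Propositions 3.5 and 3.7].) *Let $1<q<2/\gamma$. Uniformly over squares $Q$ of side $t\le1$,*

$$\lim_{\varepsilon\to0}\Big\|\int_QW_\varepsilon(X)\,dx\Big\|_{L^q(\Omega)}\lesssim t^{2-\gamma(q-1)} .$$

The bound in point ii holds in fact for each $\varepsilon$. To see this, note that $|\hat g_\varepsilon|\le1$. So there is a centred Gaussian field $X'$, independent of $X$, such that $\tilde X=g_\varepsilon*X+X'$ is a GFF. Then $\mathbb E[W_\eta(\tilde X)\,|\,X]\to W_\varepsilon(X)$ pointwise as $\eta\to0$. Fatou's lemma and Jensen's inequality give

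$$\sup_\varepsilon\Big\|\int_QW_\varepsilon(X)\,dx\Big\|_{L^q(\Omega)}\lesssim t^{2-\gamma(q-1)}. \tag{B.1}$$

**Proposition B.2.** *Let $1<q<2/\gamma$, $\theta>\gamma(q-1)$ and $kq>2$. Let $N_\varepsilon$ be random functions with $0\le N_\varepsilon\le W_\varepsilon(X)$. Then*

$$\mathbb E\|N_\varepsilon\|^q_{B^{-\theta}_{q,k}}\le C,$$

*with $C$ independent of $\varepsilon$ and of $N_\varepsilon$. If moreover $\langle N_\varepsilon,h\rangle$ converges in probability for every $h\in C_c^\infty$, then $N_\varepsilon$ converges in $L^q(\Omega;B^{-\theta}_{q,k})$.*

**Proof.** Tile the plane by squares of side $2^{-j-1}$. Minkowski's inequality, the bound on $K_j$ and (B.1) give

$$\|\Delta_jN_\varepsilon(x)\|_{L^q(\Omega)}\lesssim\sum_{n\in\mathbb Z^2}\frac{2^{2j}}{(1+|n|)^3}\,2^{-j(2-\gamma(q-1))}\lesssim2^{j\gamma(q-1)}. \tag{B.2}$$

Raise this to the power $q$, multiply by $2^{-\theta qj}\rho_k(x)^q$, integrate in $x$ and sum in $j$. This proves the first claim.

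For the second, note that $\mathbb E|\langle N_\varepsilon,h\rangle|\le\|h\|_{L^1}$. So convergence in probability extends to all $h\in L^1$, and in particular holds for each $\Delta_jN_\varepsilon(x)$. By (B.2) with a slightly larger exponent, $\Delta_jN_\varepsilon(x)$ converges in $L^q(\Omega)$. Dominated convergence in $(j,x)$, justified again by (B.2), shows that $N_\varepsilon$ is Cauchy in $L^q(\Omega;B^{-\theta}_{q,k})$. □
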